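\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\Zer}{\mathcal{Z}}
\newcommand{\Cyc}{\mathcal{A}}
\newcommand{\germ}{\mathfrak{g}}
\newcommand{\wh}{\widehat}
\newcommand{\wb}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{question}{Question}

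\title{Partial cross-sections: classification by orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marty classified the partial cross-sections of a flow in a cohomology class $\alpha$, assuming that $-\alpha$ is quasi-Lyapunov, which is a condition on pseudo-orbits. We give a classification that needs no assumption on $\alpha$ and no pseudo-orbits. Up to isotopy along the flow, the partial cross-sections in the class $\alpha$ correspond to the lifts of $\alpha$ that are negative on no orbit. The lifts are taken relative to the closure of the minimal sets on which $\alpha$ is bounded.

The result holds on every compact metric space, and it has a version with real coefficients. We deduce unconditional criteria of Schwartzman--Fried type, for both existence and classification, in terms of possibly infinite invariant measures. We also count the partial cross-sections in the multiples of a class.
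\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\varphi$ be a continuous flow on a compact metric space $M$. A \emph{partial cross-section} is a compact subset of $M$ transverse to the flow. In the smooth setting it is a hypersurface, which is allowed to miss some orbits. It has a class in $H^1(M,\ZZ)$. We write $\PS_\varphi(\alpha)$ for the set of partial cross-sections in the class $\alpha$, up to isotopy along the flow. We count the empty set as a partial cross-section, which only adds one element to $\PS_\varphi(0)$.

Those that meet every orbit are understood from the work of Schwartzman \cite{Sch57}, Fuller \cite{Ful65}, Sullivan \cite{Sul76} and Fried \cite{Fri82}. They correspond to the classes $\alpha$ that are positive on the set $D_\varphi$ of asymptotic directions. The others were studied for Anosov and pseudo-Anosov flows in \cite{Mos89,LMT24}, and for all continuous flows on compact manifolds by Marty \cite{Mar25a,Mar25b}.

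Marty's results rest on pseudo-orbits. The class $-\alpha$ is \emph{quasi-Lyapunov} when $\alpha$ is non-negative on all periodic pseudo-orbits with small enough jumps. For $\alpha\neq0$, this is equivalent to $\PS_\varphi(\alpha)\neq\emptyset$ \cite[Theorem A]{Mar25b}. Assuming it, \cite[Theorem B]{Mar25b} identifies $\PS_\varphi(\alpha)$ with the lifts of $\alpha$, relative to the $\alpha$-recurrent set $\Rec_\alpha$, that are non-negative on a set $D_{\varphi,\alpha}$. Both $\Rec_\alpha$ and $D_{\varphi,\alpha}$ are defined with pseudo-orbits. The assumption cannot be dropped from that theorem, even when $\alpha(D_\varphi)\geq0$ holds \cite[Section 6.3]{Mar25b}. So that homological criterion applies only once a partial cross-section is known to exist. For Anosov flows, the shadowing lemma removes the difficulty \cite{Mar26}.

\begin{question}
Can $\PS_\varphi(\alpha)$ be read from the orbits of an arbitrary flow, with no assumption on $\alpha$?
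\end{question}

We show that it can. Let $K\subset M$ be closed and invariant. An element $\beta$ of the relative cohomology group $H^1(M,\germ(K),\ZZ)$ is represented by a map $f\colon M\to\RR/\ZZ$ that vanishes near $K$. We call $\beta$ a \emph{lift} of its image in $H^1(M,\ZZ)$. A partial cross-section $S$ disjoint from $K$ has a class $[S]_K$ in that group. We say that the orbit of $x$ is \emph{$\beta$-negative} in each of the two following cases.
\begin{itemize}
\item The closure of the orbit is disjoint from $K$, and the variation of $f$ along $\varphi_{[0,t]}(x)$ is not bounded below for $t\geq0$.
\item There are times $s_n\to-\infty$ and $t_n\to+\infty$ along which the orbit tends to $K$, such that the variation of $f$ along $\varphi_{[s_n,t_n]}(x)$ is negative for every $n$.
\end{itemize}
Denote by $\Zer_\alpha$ the closure of the union of the minimal sets along whose orbits the variation of $\alpha$ is bounded. It is a subset of $\Rec_\alpha$, in general a proper one.

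\begin{maintheorem}\label{main-orbits}
Let $\varphi$ be a continuous flow on a compact metric space $M$, let $\alpha$ be any class in $H^1(M,\ZZ)$, and set $K=\Zer_\alpha$. Then $S\mapsto[S]_K$ is a bijection from $\PS_\varphi(\alpha)$ onto the set of lifts $\beta\in H^1(M,\germ(K),\ZZ)$ of $\alpha$ that have no $\beta$-negative orbit.

The same holds for every closed invariant set $K$ with $\Zer_\alpha\subset K\subset\Rec_\alpha$.
\end{maintheorem}

In particular, $\PS_\varphi(\alpha)$ is non-empty exactly when such a lift exists. The case $\Zer_\alpha=\emptyset$ is the classification of global cross-sections. In general the set $\Zer_\alpha$ cannot be replaced by a smaller one (Example~\ref{ex-small}). The criterion extends to real classes: a real lift has no negative orbit if and only if it is a positive combination of classes of partial cross-sections (Theorem~\ref{thm-criterion}).

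For $K=\Rec_\alpha$, the criterion becomes linear. An invariant Radon measure $\mu$ on $M\setminus\Rec_\alpha$, of finite or infinite mass, has an asymptotic cycle $A_\mu$, which is a linear form on $H^1(M,\germ(\Rec_\alpha),\ZZ)$. Let $\Cyc_{\varphi,\alpha}$ be the set of these cycles. Let $\Cyc^c_{\varphi,\alpha}$ be the subset given by the \emph{coherent} measures, which are roughly those whose cycle has no boundary. Such a cycle takes the same value on all lifts of $\alpha$.

\begin{maintheorem}\label{main-homology}
Let $\alpha$ be any class in $H^1(M,\ZZ)$.
\begin{enumerate}
\item The set $\PS_\varphi(\alpha)$ is non-empty if and only if $\alpha$ vanishes near $\Rec_\alpha$ and $\alpha(\Cyc^c_{\varphi,\alpha})\geq0$ holds.
\item The map $S\mapsto[S]_{\Rec_\alpha}$ is a bijection from $\PS_\varphi(\alpha)$ onto the set of lifts $\beta\in H^1(M,\germ(\Rec_\alpha),\ZZ)$ of $\alpha$ that satisfy $\beta(\Cyc_{\varphi,\alpha})\geq0$.
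\end{enumerate}
\end{maintheorem}

The second item is \cite[Theorem B]{Mar25b} with a different set of directions, and without its hypothesis. The use of these measures and the notion of coherence are due to Latschev \cite{Lat04}. He characterized the existence of smooth Lyapunov $1$-forms relative to an \emph{isolated} invariant set, by a strict inequality. The set $\Rec_\alpha$ goes back to Farber, Kappeler, Latschev and Zehnder \cite{FKLZa,FKLZb}. Their criterion by asymptotic cycles assumes that the complement of $\Rec_\alpha$ in the chain recurrent set is closed. Theorem~\ref{main-homology} needs neither isolation nor closedness.

Our last result is a count. On a manifold, $\PS_\varphi(\alpha)$ can be finite and non-empty only if $\Rec_\alpha$ has finitely many components \cite[Theorem C]{Mar25b}.

\begin{maintheorem}[Consequence of Theorem~\ref{thm-count}]\label{main-count}
Assume that $M$ is connected, that $\alpha\neq0$, that $\PS_\varphi(\alpha)$ is finite and non-empty, and that $\Rec_\alpha$ has $k$ components, with $1\leq k<\infty$. Then the cardinality of $\PS_\varphi(m\alpha)$, for $m\geq1$, is a polynomial in $m$ of degree $k-1$. It is the Ehrhart polynomial of a polytope determined by the orbits that join the components.
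\end{maintheorem}

Sections~\ref{sec-top} and~\ref{sec-dyn} contain the definitions. Theorem~\ref{main-orbits} is proved in Section~\ref{sec-orbits}. The key step is Lemma~\ref{lem-nested}: if negative orbit arcs exist with ends arbitrarily close to $K$, then they can be nested, and they converge to a single negative orbit. Otherwise we obtain a trapping region in a $\ZZ$-covering. We turn it into a partial cross-section by Conley's method \cite{Con78}, used equivariantly as in \cite{Mar25a}. Theorems~\ref{main-homology} and~\ref{main-count} are proved in Sections~\ref{sec-homology} and~\ref{sec-count}, and Section~\ref{sec-examples} contains examples. Appendix~\ref{app-manifold} explains why partial cross-sections cannot be required to be submanifolds for all continuous flows. The proofs do not use the theorems of \cite{Mar25a,Mar25b}.

\tableofcontents

\section{Preliminary: sections and their classes}\label{sec-top}

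Throughout, $M$ is a compact metric space with a continuous flow $\varphi$, and $K$ is a closed invariant subset, possibly empty. ``Near $K$'' means on some neighborhood of $K$. If $V$ is a neighborhood of $K$ and $T>0$, then $\varphi_{[-T,T]}(x)\subset V$ holds for $x$ near $K$. An \emph{arc} is a piece of orbit $\varphi_{[s,t]}(x)$, with its parametrization. Its \emph{length} is $t-s$.

\subsection{Relative cohomology}

We define $H^1(M,\germ(K),\ZZ)$ as the group of continuous maps $f\colon M\to\RR/\ZZ$ that vanish near $K$, modulo the maps $g\bmod1$, where $g\colon M\to\RR$ is continuous and vanishes near $K$. The class of $f$ is written $[f]_K$. This is the \v{C}ech cohomology group of the pair $(M,K)$. On a manifold it is the group used in \cite[Section 5]{Mar25b}. For $K=\emptyset$ we get $H^1(M,\ZZ)$, and $[f]_K$ is a lift of $[f]_\emptyset$. A class \emph{vanishes near $K$} if it has a lift. The groups with real coefficients are obtained by tensoring with $\RR$.

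For $(x,t)\in M\times\RR$, let $df(x,t)$ be the variation, from $s=0$ to $s=t$, of a continuous real lift of $s\mapsto f(\varphi_s(x))$. A real class $\beta=\sum_ja_j[f_j]_K$ is \emph{represented} by the function $\omega=\sum_ja_j\,df_j$. It is continuous, and it satisfies
\[\omega(x,s+t)=\omega(x,s)+\omega(\varphi_s(x),t).\]
The \emph{value} of $\omega$ on the arc $\varphi_{[s,t]}(x)$ is $\omega(x,t)-\omega(x,s)$. It is additive under concatenation, and bounded on arcs of bounded length.

Two representatives of $\beta$ differ by a coboundary $g(\varphi_t(x))-g(x)$, where $g$ is continuous and vanishes near $K$. Indeed, $[f]_K\mapsto df$ is a morphism to the real vector space of functions modulo such coboundaries, so it extends to the tensor product.

To a map $f\colon M\to\RR/\ZZ$ we associate the $\ZZ$-covering
\[\wh M_f=\{(x,r)\in M\times\RR : f(x)=r\bmod1\},\]
with the sum of the metrics of $M$ and $\RR$. It comes with the projection $\pi(x,r)=x$, the \emph{height} $h(x,r)=r$, the isometry $\sigma(x,r)=(x,r+1)$, and the flow $\wh\varphi_t(x,r)=(\varphi_t(x),r+df(x,t))$, which commutes with $\sigma$. The height is a proper map. It takes integer values above the zeros of $f$.

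\subsection{Partial cross-sections}

\begin{definition}\label{def-section}
A \emph{partial cross-section} is a compact set $S\subset M$ such that, for some $\delta>0$, the map $\Phi(x,t)=\varphi_t(x)$ is an open embedding of $S\times(-2\delta,2\delta)$ into $M$.
\end{definition}

Then $\Phi\colon S\times\RR\to M$ is a local homeomorphism. Let $\theta\colon S\to\RR$ be continuous and such that $x\mapsto\varphi_{\theta(x)}(x)$ is injective. Its image $S_\theta$ is again a partial cross-section, because a local homeomorphism that is injective on a compact set is injective near it. An \emph{isotopy along the flow} is a family $S_{\theta_u}$ of such sets, where $\theta_u(x)$ is continuous in $(u,x)\in[0,1]\times S$ and $\theta_0=0$.

Take $\delta\leq\frac12$ as in the definition. Define $f_S\colon M\to\RR/\ZZ$ by $f_S(\varphi_t(x))=\frac12+\frac t{2\delta}$ for $x\in S$ and $|t|\leq\delta$, and by $f_S=0$ outside this flow box. It is continuous, and $df_S$ is non-negative on every arc. If $S$ is disjoint from $K$, then so is the flow box, and we set $[S]_K=[f_S]_K$. This does not depend on $\delta$. The class of $S$ is $[S]_\emptyset$.

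\begin{lemma}\label{lem-invariance}
If $S$ is disjoint from $K$, then so is $S_\theta$, and $[S_\theta]_K=[S]_K$ holds.
\end{lemma}

\begin{proof}
The first claim follows from the invariance of $K$. Use the same $\delta$ for $S$ and $S_\theta$. Let $\chi\colon\RR\to[0,1]$ be the non-decreasing function equal to $\frac12+\frac t{2\delta}$ on $[-\delta,\delta]$. Set
\[g(y)=\sum_{(x,t)\in\Phi^{-1}(y)}\big(\chi(t-\theta(x))-\chi(t)\big).\]
The summand is a continuous function with compact support on $S\times\RR$, and $\Phi$ is a local homeomorphism. So the sum is finite, and $g$ is continuous with compact support in $\Phi(S\times\RR)\subset M\setminus K$. By construction we have $f_{S_\theta}-f_S=g\bmod1$.
\end{proof}

\begin{lemma}\label{lem-level}
Let $f\colon M\to\RR/\ZZ$ be continuous and vanish near $K$. Assume that for $t>0$ we have $df(x,t)\geq0$, with strict inequality when $f(x)\neq0$. Then $S=f^{-1}(\frac12)$ is a partial cross-section, and $[S]_K=[f]_K$ holds.
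\end{lemma}

\begin{proof}
Choose $\delta\leq\frac12$ so that $df<\frac14$ holds on arcs of length $4\delta$. For $x\in S$, the map $t\mapsto f(\varphi_t(x))$ is increasing on $[-4\delta,4\delta]$, with values in $(\frac14,\frac34)$. So $\Phi$ is injective on $S\times[-2\delta,2\delta]$, and it is an embedding by compactness. Given $x\in S$ and a small $\epsilon>0$, the intermediate value theorem shows that every point close to $x$ lies in $\Phi(S\times(-\epsilon,\epsilon))$. Translating by the flow, we see that $\Phi(S\times(-2\delta,2\delta))$ is open.

The difference $f-f_S$ never takes the value $\frac12$. Indeed, on the flow box the two maps are on the same side of $\frac12$, and outside it we have $f_S=0$ and $f\neq\frac12$. So $f-f_S$ lifts to a continuous function $M\to(-\frac12,\frac12)$, which vanishes near $K$.
\end{proof}

\section{Preliminary: invariant sets and negative orbits}\label{sec-dyn}

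\subsection{Bounded minimal sets}

Let $\alpha\in H^1(M,\RR)$ be represented by $\omega$. A minimal set $Y$ is \emph{$\alpha$-bounded} if $\omega$ is bounded on $Y\times\RR$. This does not depend on $\omega$. We denote by $\Zer_\alpha$ the closure of the union of the $\alpha$-bounded minimal sets.

\begin{lemma}\label{lem-bounded}
If $\omega(x,t)$ is bounded for $t\geq0$, then the forward limit set of $x$ meets $\Zer_\alpha$. The same holds for $t\leq0$ and the backward limit set.
\end{lemma}

\begin{proof}
If $C$ is a bound, then $|\omega(\varphi_s(x),t)|\leq2C$ holds whenever $s\geq0$ and $s+t\geq0$. So $|\omega(y,t)|\leq2C$ holds for all $y$ in the limit set and all $t\in\RR$. The limit set contains a minimal set, which is then $\alpha$-bounded.
\end{proof}

\subsection{The $\alpha$-recurrent set}

Let $\alpha=[f]_\emptyset$ be an integer class. An \emph{$\epsilon$-pseudo-orbit} in $\wh M_f$ is a sequence $p_0,\dots,p_n$, with $n\geq1$, together with times $t_i\geq1$, such that $d(\wh\varphi_{t_i}(p_i),p_{i+1})<\epsilon$ holds for $i<n$. We call it an \emph{$\epsilon$-chain} when all the $t_i$ equal $1$. A point is \emph{chain recurrent} if, for every $\epsilon>0$, it is joined to itself by an $\epsilon$-pseudo-orbit. These points form a closed set, invariant under $\wh\varphi$ and $\sigma$.

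Its projection to $M$ is the \emph{$\alpha$-recurrent set} $\Rec_\alpha$, see \cite{FKLZa} and \cite[Section 2.4]{Mar25b}. Equivalently, $\Rec_\alpha$ consists of the points lying on periodic pseudo-orbits, with arbitrarily small jumps, on which $\alpha$ vanishes. It is closed and invariant, and it depends only on $\alpha$. We have $\Rec_{m\alpha}=\Rec_\alpha$ and $\Zer_{m\alpha}=\Zer_\alpha$ for $m\geq1$.

\begin{lemma}\label{lem-avoid}
We have $\Zer_\alpha\subset\Rec_\alpha$, and every partial cross-section $S$ in the class $\alpha$ is disjoint from $\Rec_\alpha$.
\end{lemma}

The second claim is part of \cite[Theorem 3.3]{Mar25b} when $M$ is a manifold.

\begin{proof}
An orbit above an $\alpha$-bounded minimal set $Y$ has compact closure. That closure contains a minimal set of $\wh\varphi$, which is made of chain recurrent points and projects onto $Y$. This gives the inclusion.

Now take $f=f_S$. The height is non-decreasing along $\wh\varphi$. Since $2\delta\leq1$, an arc of length at least $1$ that starts at a height $r$ ends at a height at least $\lceil r\rceil$. Consider a $\frac14$-pseudo-orbit with $h(p_0)=\frac12$. By induction we have $h(p_i)>\frac34$ for all $i\geq1$. So $p_0$ is not chain recurrent.
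\end{proof}

\subsection{Negative orbits}

\begin{definition}\label{def-negative}
Let $\beta\in H^1(M,\germ(K),\RR)$ be represented by $\omega$. The orbit of $x$ is \emph{$\beta$-negative} if one of the following holds.
\begin{itemize}
\item[(N1)] The closure of the orbit is disjoint from $K$, and $\inf_{t\geq0}\omega(x,t)=-\infty$.
\item[(N2)] There are $s_n\to-\infty$ and $t_n\to+\infty$ such that the distances from $\varphi_{s_n}(x)$ and $\varphi_{t_n}(x)$ to $K$ tend to zero, and $\omega$ is negative on every arc $\varphi_{[s_n,t_n]}(x)$.
\end{itemize}
\end{definition}

A coboundary is bounded, and it is zero on arcs with both ends near $K$. So neither condition depends on the choice of $\omega$.

\section{Characterization by orbits}\label{sec-orbits}

We prove the two following theorems.

\begin{theorem}\label{thm-criterion}
Let $\beta\in H^1(M,\germ(K),\RR)$ be a lift of $\alpha\in H^1(M,\RR)$, and assume $\Zer_\alpha\subset K$. There is no $\beta$-negative orbit if and only if $\beta=\sum_i\lambda_i[S_i]_K$ holds for finitely many $\lambda_i\geq0$ and partial cross-sections $S_i$ disjoint from $K$.

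If $\beta$ is in $H^1(M,\germ(K),\ZZ)$, this holds if and only if $\beta=[S]_K$ for one partial cross-section $S$ disjoint from $K$.
\end{theorem}

\begin{theorem}\label{thm-unique}
Let $S_0,S_1$ be partial cross-sections in the class $\alpha$, disjoint from $K$, and assume $\Zer_\alpha\subset K$. If $[S_0]_K=[S_1]_K$ holds, then they are isotopic along the flow.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main-orbits}]
The map is well-defined by Lemmas~\ref{lem-invariance} and~\ref{lem-avoid}. It is injective by Theorem~\ref{thm-unique}, and its image is given by Theorem~\ref{thm-criterion}.
\end{proof}

The proof of Theorem~\ref{thm-criterion} goes through a uniform version of its hypothesis.

\begin{definition}
An open neighborhood $V$ of $K$ is \emph{blocking} for $\omega=\sum_ja_j\,df_j$ if all the $f_j$ vanish on $V$, and if:
\begin{itemize}
\item[(B1)] $\omega$ is non-negative on every arc with both ends in $\wb V$,
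\item[(B2)] $\omega$ is positive on every long enough arc disjoint from $V$.
\end{itemize}
\end{definition}

\subsection{From orbits to a blocking neighborhood}

In this subsection, $\omega=\sum_ja_j\,df_j$ represents a lift $\beta$ of $\alpha$, we have $\Zer_\alpha\subset K$, and there is no $\beta$-negative orbit. We start with a compactness argument that is classical for global cross-sections, see \cite{Ful65}.

\begin{lemma}\label{lem-drift}
Every open neighborhood $V$ of $K$ satisfies \textup{(B2)}.
\end{lemma}

\begin{proof}
Let $Y$ be the compact invariant set of points whose orbit is disjoint from $V$, and take $y\in Y$. The function $\omega(y,\cdot)$ is bounded below on $[0,+\infty)$, since (N1) fails. It is not bounded there, by Lemma~\ref{lem-bounded} and $Y\cap\Zer_\alpha=\emptyset$. So it takes a value larger than $1$.

By compactness, there are an open set $N\supset Y$ and $T_0>0$ such that every $z\in N$ satisfies $\omega(z,t)>1$ for some $t\in[0,T_0]$. By compactness again, there is $T_1$ such that $z$ lies in $N$ whenever $\varphi_{[-T_1,T_1]}(z)$ is disjoint from $V$.

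Let $\varphi_{[0,T]}(x)$ be disjoint from $V$, with $T\geq2T_1$. Start at time $T_1$. As long as the current time is at most $T-T_1$, advance by a time at most $T_0$ along an arc of value larger than $1$. We make at least $(T-2T_1)/T_0$ steps, and we stop within $T_0+T_1$ of the time $T$. Hence $\omega(x,T)\geq(T-2T_1)/T_0-C$ holds, where $C$ is independent of $x$ and $T$.
\end{proof}

We will use the following remark twice. Let $V$ be an open set on which the $f_j$ vanish, and consider the pairs $(x,t)$, with $t\geq0$, such that $x$ and $\varphi_t(x)$ lie in $\wb V$. They form a closed set. On it, each $df_j$ is integer-valued, so $\omega$ is locally constant. Call such an arc a \emph{negative $V$-arc} when $\omega$ is negative on it. Then:
\begin{itemize}
\item[($*$)] The negative $V$-arcs form a closed set. Each of them contains a negative $V$-arc that is disjoint from $V$.
\end{itemize}
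For the second claim, take a shortest negative $V$-arc inside the given one, which exists by closedness. If it met $\wb V$ at an interior time, then one of its two halves would be a shorter negative $V$-arc. So its interior is disjoint from $\wb V$, and the whole arc is disjoint from the open set $V$.

\begin{lemma}\label{lem-nested}
There is a blocking neighborhood for $\omega$.
\end{lemma}

\begin{proof}
Take decreasing open neighborhoods $V_1\supset V_2\supset\cdots$ of $K$, with $\bigcap_k\wb V_k=K$, on which the $f_j$ vanish. By Lemma~\ref{lem-drift}, there is $T_k$ such that $\omega$ is positive on every arc of length at least $T_k$ disjoint from $V_k$. Assume that no $V_k$ is blocking. Then for every $k$ there is a negative $V_k$-arc.

By ($*$), this arc contains a negative $V_k$-arc of length less than $T_k$. The latter is also a negative $V_{k-1}$-arc, so it contains a negative $V_{k-1}$-arc of length less than $T_{k-1}$. We continue down to $V_1$, and let $x_k$ be a point of the innermost arc. For $1\leq n\leq k$ we obtain times
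\[-T_n\leq s_{k,n}\leq0\leq t_{k,n}\leq T_n\]
such that $\varphi_{[s_{k,n},t_{k,n}]}(x_k)$ is a negative $V_n$-arc.

The bounds do not depend on $k$. By a diagonal extraction we may assume $x_k\to x$, $s_{k,n}\to s_n$ and $t_{k,n}\to t_n$ for every $n$. By ($*$), the arc $\varphi_{[s_n,t_n]}(x)$ is a negative $V_n$-arc. In particular its ends tend to $K$ as $n\to\infty$. Moreover $x$ is not in $K$, because $\omega$ vanishes on the arcs of $K$. If a subsequence of $s_n$ or of $t_n$ were bounded, then the orbit of $x$ would meet $\bigcap_n\wb V_n=K$, which is impossible. So $s_n\to-\infty$ and $t_n\to+\infty$, and the orbit of $x$ satisfies (N2). This is a contradiction.
\end{proof}

\subsection{From a blocking neighborhood to a section}

Here $f\colon M\to\RR/\ZZ$ vanishes near $K$, and nothing is assumed on $K$.

\begin{definition}
A \emph{trap} relative to $K$ is an open set $A\subset\wh M_f$ such that:
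\begin{itemize}
\item[(T1)] $\wh\varphi_t(A)\subset A$ for all $t\geq0$, and $\wh\varphi_T(\wb A)\subset A$ for some $T>0$,
\item[(T2)] $\{h>C\}\subset A\subset\{h\geq-C\}$ for some $C$,
\item[(T3)] above some neighborhood of $K$, the set $A$ coincides with $\{h\geq0\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem-trap}
If there is a trap relative to $K$, then $[f]_K=[S]_K$ holds for some partial cross-section $S$ disjoint from $K$.
\end{lemma}

\begin{proof}
Take a continuous function $v_0\colon\wh M_f\to[0,1]$ equal to $1$ on $\wh\varphi_T(\wb A)$ and to $0$ outside $A$. By (T1), if $v_0(p)>0$, then $v_0(\wh\varphi_t(p))=1$ for all $t\geq T$. Set
\[v(p)=\frac1{3T}\int_0^{3T}v_0(\wh\varphi_t(p))\,dt.\]
Its derivative along the flow at $p$ is $\frac1{3T}\big(v_0(\wh\varphi_{3T}(p))-v_0(p)\big)$, which is non-negative.

Assume $\frac13<v(p)<\frac23$. The upper bound forces $v_0(p)=0$. The lower bound forces $v_0(\wh\varphi_t(p))>0$ for some $t\in[0,2T]$, hence $v_0(\wh\varphi_{3T}(p))=1$. So the derivative at $p$ is positive.

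Let $u=\max(0,\min(1,3v-1))$. It is non-decreasing along the flow, with positive derivative where $0<u<1$. We have $u(p)=1$ if the arc $\wh\varphi_{[-T,3T]}(p)$ lies in $A$, and $u(p)=0$ if that arc is disjoint from $A$. So by (T2), $u$ equals $1$ at large heights and $0$ at very negative heights. By (T3), above a neighborhood of $K$, it is the indicator function of $\{h\geq0\}$. Therefore the sum
\[F(p)=\sum_{n\geq1}u(\sigma^{-n}(p))-\sum_{n\geq0}\big(1-u(\sigma^n(p))\big)\]
is locally finite. It satisfies $F\circ\sigma=F+1$, and $F=h$ above a neighborhood of $K$. Hence $F-h=g\circ\pi$ for a continuous function $g\colon M\to\RR$ that vanishes near $K$.

The function $F$ is non-decreasing along the flow. If $F(p)$ is not an integer, then some $u(\sigma^n(p))$ lies in $(0,1)$, so $F(\wh\varphi_t(p))>F(p)$ holds for $t>0$. Thus Lemma~\ref{lem-level} applies to $f+g\bmod1$, whose class is $[f]_K$.
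\end{proof}

\begin{proposition}\label{prop-blocking}
If $df$ has a blocking neighborhood $V$, then $[f]_K=[S]_K$ holds for some partial cross-section $S$ disjoint from $K$.
\end{proposition}

\begin{proof}
The arcs of a given length that are disjoint from $V$ form a compact family. So by (B2), there are $\eta>0$ and $B\geq0$ such that $df\geq\eta t-B$ holds on every arc of length $t$ disjoint from $V$. Cut an arbitrary arc at its first and last visits to $\wb V$, if there are any. Using (B1) for the middle part, we get $df\geq-2B$ on every arc.

Set
\[E=\{h>2B\}\cup\big(\pi^{-1}(V)\cap\{h\geq0\}\big),\qquad A=\bigcup_{t\geq0}\wh\varphi_t(E).\]
The set $E$ is open, since $h$ is integer-valued above $V$. So $A$ is open and forward invariant. It satisfies (T2) with $C=2B$. An orbit that starts in $\{h>2B\}$ stays at positive heights. An orbit that starts above $V$ at a non-negative height returns above $V$ only at non-negative heights, by (B1). So (T3) holds above $V$.

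Choose $T$ with $\eta T-B>4B$, and take $p\in\wb A$. If $\varphi_{[0,T]}(\pi(p))$ is disjoint from $V$, then $h(\wh\varphi_T(p))>2B$ holds, so $\wh\varphi_T(p)$ is in $A$. Otherwise some point $q=\wh\varphi_s(p)$, with $s\in[0,T]$, is above $V$. It lies in $\wb A$ and $V$ is open, so (T3) gives $h(q)\geq0$. Then $q$ is in $E$, and again $\wh\varphi_T(p)$ is in $A$. So $A$ is a trap, and Lemma~\ref{lem-trap} applies.
\end{proof}

\subsection{Real coefficients}

Rational approximations of quasi-Lyapunov classes appear in \cite[Section 5]{Mar25a}. Blocking neighborhoods behave in a similar way. Fix $f_1,\dots,f_r$, and write $\omega_a=\sum_ja_j\,df_j$ for $a\in\RR^r$.

\begin{lemma}\label{lem-rational}
If $V$ is blocking for $\omega_a$, then $a$ is a convex combination of rational vectors $b$ such that $V$ is blocking for $\omega_b$.
\end{lemma}

\begin{proof}
Choose $T>0$ so that $\omega_a$ is positive on the arcs disjoint from $V$ with length in $[T,2T]$. These arcs form a compact family. So there is a cube $Q$ with rational vertices, containing $a$, such that the same holds for $\omega_b$ for all $b\in Q$. By concatenation, $\omega_b$ is then positive on all arcs of length at least $T$ disjoint from $V$.

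On the arcs of length at most $T$ with both ends in $\wb V$, the vector $(df_1,\dots,df_r)$ takes finitely many values $z_1,\dots,z_l\in\ZZ^r$. The set
\[Q'=\{b\in Q:\langle b,z_i\rangle\geq0\text{ for all }i\}\]
is a polytope with rational vertices, and it contains $a$ by (B1). Take $b\in Q'$. If $\omega_b$ had a negative $V$-arc, then by ($*$) it would have one disjoint from $V$, hence of length less than $T$. This contradicts the definition of $Q'$. So $V$ is blocking for $\omega_b$, and the vertices of $Q'$ give the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-criterion}]
The class $\sum_i\lambda_i[S_i]_K$ is represented by $\sum_i\lambda_i\,df_{S_i}$, which is non-negative on all arcs. So it has no negative orbit.

Conversely, assume that no orbit is $\beta$-negative. By Lemma~\ref{lem-nested}, every representative of $\beta$ has a blocking neighborhood. If $\beta=[f]_K$ is an integer class, we apply Proposition~\ref{prop-blocking} to $f$. In general, write $\beta=\sum_ja_j[f_j]_K$. By Lemma~\ref{lem-rational}, after clearing denominators, $a$ is a non-negative combination of integer vectors $b$ for which $\omega_b$ has a blocking neighborhood. We apply Proposition~\ref{prop-blocking} to each map $\sum_jb_jf_j$.
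\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
Write $f_{S_1}-f_{S_0}=g\bmod1$, where $g$ vanishes near $K$. Given $x\in M$, let $h_0(t)$ be a continuous real lift of $f_{S_0}(\varphi_t(x))$. Then $h_1(t)=h_0(t)+g(\varphi_t(x))$ is a lift of $f_{S_1}(\varphi_t(x))$. Both functions are non-decreasing, and they have a constant positive slope wherever they are not integers. So their limits at $\pm\infty$ are integers or infinite.

We claim that $h_0$ and $h_1$ have the same limits. If $h_0$ tends to $+\infty$, then so does $h_1$, since $g$ is bounded. If $h_0$ is bounded for $t\geq0$, then by Lemma~\ref{lem-bounded} the forward orbit accumulates on $K$. So $h_0=h_1$ holds at arbitrarily large times, and the limits agree. The argument at $-\infty$ is the same.

Now take $x\in S_0$, and normalize by $h_0(0)=\frac12$. By the claim, there is a unique time $\theta(x)$ with $h_1(\theta(x))=\frac12$. The function $\theta$ is continuous, because $h_1$ depends continuously on $x$ and crosses the value $\frac12$ strictly. The map $x\mapsto\varphi_{\theta(x)}(x)$ sends $S_0$ to $S_1$. Exchanging the roles of $S_0$ and $S_1$ gives its inverse.

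It remains to check that $x\mapsto\varphi_{u\theta(x)}(x)$ is injective for $u\in[0,1]$. Assume that $x$ and $y$ have the same image. Then $y=\varphi_r(x)$ holds with $r=u(\theta(x)-\theta(y))$, and by symmetry we may assume $r\geq0$. Suppose $r>0$. Then $r+\theta(y)\leq\theta(x)$ holds. On the orbit of $x$ we have $h_0(r)=m+\frac12$ for some integer $m\geq1$. By the definition of $\theta(y)$, it follows that
\[h_1(r+\theta(y))=m+\tfrac12>h_1(\theta(x)),\]
which contradicts the monotonicity of $h_1$. So $r=0$ and $x=y$.
\end{proof}

\section{Homological criterion}\label{sec-homology}

In this section, $\alpha$ is an integer class and $K=\Rec_\alpha$. We write $\tau=\varphi_1$ and $\wh\tau=\wh\varphi_1$.

\subsection{Asymptotic cycles of Radon measures}

Let $\mu$ be a $\varphi$-invariant positive measure on $M\setminus K$, finite on compact subsets. If $f$ vanishes near $K$, then $df(\cdot,1)$ has compact support in $M\setminus K$. The \emph{asymptotic cycle} of $\mu$ is defined by
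\[A_\mu([f]_K)=\int_{M\setminus K}df(x,1)\,d\mu(x).\]
It is well-defined, since by invariance $\int(g\circ\tau-g)\,d\mu=0$ holds when $g$ vanishes near $K$. On a manifold, $A_\mu$ is an element of the group $H_1(M,\germ(K),\RR)$ of \cite{Mar25b}, and we write $\beta(A_\mu)$ for $A_\mu(\beta)$ in all cases.

Following \cite{Lat04}, we say that $\mu$ is \emph{coherent} if $\int(g\circ\tau-g)\,d\mu=0$ holds for every continuous $g\colon M\to\RR$ that is locally constant near $K$. Two lifts of $\alpha$ differ by the class of $g\bmod1$ for such a function $g$. So for $\mu$ coherent, the number $\beta(A_\mu)$ is the same for all lifts $\beta$ of $\alpha$, and we denote it by $\alpha(A_\mu)$. The sets $\Cyc_{\varphi,\alpha}$ and $\Cyc^c_{\varphi,\alpha}$ consist of the cycles $A_\mu$ for all $\mu$, and for all coherent $\mu$, respectively.

\subsection{Descending chains}

Let $f$ represent $\alpha$ and vanish near $K$. The next lemma is a variant of \cite[Lemma 6.5]{Mar25b}. What matters here is that the bound is linear in the range of heights, with $\epsilon$ independent of that range.

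\begin{lemma}\label{lem-transient}
For every compact set $L\subset M\setminus K$, there are $\epsilon>0$ and $N$ with the following property. An $\epsilon$-chain whose heights lie in an interval of length $D$ has at most $N(D+2)$ terms above $L$.
\end{lemma}

\begin{proof}
Let $p$ be in the compact set $\wh L=\pi^{-1}(L)\cap\{0\leq h\leq1\}$. For some $\epsilon_p>0$, no $3\epsilon_p$-chain joins $p$ to itself. Let $B_p$ be an open neighborhood of $p$ such that $B_p$ and $\wh\tau(B_p)$ have diameters less than $\epsilon_p$. An $\epsilon_p$-chain has at most one term in $B_p$. Otherwise, we could replace two such terms by $p$, and get a $3\epsilon_p$-chain from $p$ to itself.

Cover $\wh L$ by $N$ sets $B_p$, and let $\epsilon$ be the least of the corresponding $\epsilon_p$. An $\epsilon$-chain has at most $N$ terms in each translate $\sigma^m(\wh L)$. At most $D+2$ translates are needed to cover the part of $\pi^{-1}(L)$ with heights in the given interval.
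\end{proof}

The \emph{drop} of a chain $p_0,\dots,p_l$ is $h(p_0)-h(p_l)$.

\begin{lemma}\label{lem-descent}
If $\alpha(\Cyc^c_{\varphi,\alpha})\geq0$ holds, then for some $\epsilon>0$ the drops of the $\epsilon$-chains are bounded above.
\end{lemma}

\begin{proof}
Otherwise, for every $n$ there is a $\frac1n$-chain $p_0,\dots,p_l$ with drop $D_n\geq n$. Replace it by a subchain of largest drop. Then all its heights lie between $h(p_l)$ and $h(p_0)$. Let $\nu_n$ be the restriction to $M\setminus K$ of the measure $\frac1{D_n}\sum_{i<l}\delta_{\pi(p_i)}$. By Lemma~\ref{lem-transient}, the masses $\nu_n(L)$ are bounded for every compact set $L\subset M\setminus K$. So a subsequence converges to a Radon measure $\nu$ on $M\setminus K$, against continuous functions with compact support.

Let $G$ be either the height $h$, or $g\circ\pi$ with $g$ continuous and locally constant near $K$. In both cases $G$ is uniformly continuous. Moreover, there are an open neighborhood $W$ of $K$ and $\epsilon_0>0$ such that $G(p)=G(q)$ holds whenever $\pi(p)\in W$ and $d(p,q)<\epsilon_0$. We have
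\[\sum_{i<l}\big(G(\wh\tau(p_i))-G(p_i)\big)=G(p_l)-G(p_0)+\sum_{i<l}\big(G(\wh\tau(p_i))-G(p_{i+1})\big).\]
For large $n$, a term of the last sum vanishes unless $p_i$ is above the compact set $\tau^{-1}(M\setminus W)$. By Lemma~\ref{lem-transient} there are $O(D_n)$ such terms, and they tend to zero uniformly. So the last sum is $o(D_n)$. Dividing by $D_n$ and passing to the limit, we get
\[\int(g\circ\tau-g)\,d\nu=0,\qquad\int df(x,1)\,d\nu(x)=-1.\]

The first identity, for $g$ with compact support in $M\setminus K$, shows that $\nu$ is $\tau$-invariant. So $\mu=\int_0^1(\varphi_t)_*\nu\,dt$ is a $\varphi$-invariant Radon measure. The same identity applied to the functions $g\circ\varphi_t$ shows that $\mu$ is coherent. Finally, we have
\[df(\varphi_t(x),1)-df(x,1)=df(\tau(x),t)-df(x,t),\]
and the right-hand side has integral zero against $\nu$. Hence $\alpha(A_\mu)=-1$, a contradiction.
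\end{proof}

\subsection{Existence and classification}

\begin{proof}[Proof of Theorem~\ref{main-homology}]
A partial cross-section $S$ in the class $\alpha$ is disjoint from $K$, by Lemma~\ref{lem-avoid}. So $[S]_K$ is a lift of $\alpha$. It is non-negative on every $A_\mu$, since $df_S(\cdot,1)\geq0$. This proves that the conditions in both items are necessary.

\emph{First item.} Let $f$ represent $\alpha$ and vanish near $K$, and take $\epsilon$ from Lemma~\ref{lem-descent}. Let $A_0$ be the set of last terms of the $\epsilon$-chains that start in $\{h\geq0\}$. It is open, and it contains all points of large height. The height is bounded below on $A_0$ by the choice of $\epsilon$. If $p$ is in $\wb{A_0}$, then some $q\in A_0$ satisfies $d(\wh\tau(q),\wh\tau(p))<\epsilon$, so $\wh\tau(p)$ is in $A_0$.

It follows that $A=\bigcup_{t\in[0,1]}\wh\varphi_t(A_0)$ satisfies (T1) with $T=1$, as well as (T2). So $A$ is a trap relative to the empty set. By Lemma~\ref{lem-trap}, $\alpha$ is the class of a partial cross-section.

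\emph{Second item.} Let $\beta=[f]_K$ be a lift of $\alpha$ with $\beta(\Cyc_{\varphi,\alpha})\geq0$. By Theorem~\ref{main-orbits}, it is enough to show that no orbit is $\beta$-negative. An orbit of $\wh\varphi$, sampled at integer times, gives $\epsilon$-chains for every $\epsilon$. So by Lemma~\ref{lem-descent} there is $C$ such that $df\geq-C$ holds on all arcs. This excludes (N1).

Assume that $x$ satisfies (N2), and set $H(t)=df(x,t)$. For $t\in[s_n,t_n]$ we have
\[H(s_n)-C\leq H(t)\leq H(t_n)+C<H(s_n)+C.\]
These intervals exhaust $\RR$, so $H$ is bounded. By Lemma~\ref{lem-transient}, for each compact set $L\subset M\setminus K$, only finitely many integers $i$ satisfy $\varphi_i(x)\in\varphi_{[-1,0]}(L)$. So $\varphi_t(x)$ tends to $K$ as $t\to\pm\infty$.

Therefore $H$ is constant near each of $\pm\infty$, and the image $\mu$ of the Lebesgue measure under $t\mapsto\varphi_t(x)$ is an invariant Radon measure on $M\setminus K$. For large $n$ we get
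\[\beta(A_\mu)=\int_\RR\big(H(t+1)-H(t)\big)\,dt=H(t_n)-H(s_n)<0,\]
a contradiction.
\end{proof}

\section{Cardinality of $\PS_\varphi(m\alpha)$}\label{sec-count}

Assume $M$ connected, and let $S$ be a partial cross-section in a class $\alpha\neq0$. Let $K$ satisfy $\Zer_\alpha\subset K\subset\Rec_\alpha$, and assume that it has components $K_1,\dots,K_k$, with $1\leq k<\infty$.

An orbit \emph{joins} $K_i$ to $K_j$ if its backward limit set meets $K_i$ and its forward limit set meets $K_j$. Let $w_{ij}$ be the least number of times that such an orbit crosses $S$, with $w_{ij}=+\infty$ if there is no such orbit. Define
\[P=\{n\in\RR^k: n_k=0,\text{ and }n_i-n_j\leq w_{ij}\text{ for all }i,j\}.\]
Let $\Gamma$ be the oriented graph on $\{1,\dots,k\}$ with an edge $i\to j$ when $w_{ij}$ is finite. It plays the role of the graph of \cite[Section 4]{Mar25b}, but its edges come from orbits.

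\begin{theorem}\label{thm-count}
For every $m\geq1$, the set $\PS_\varphi(m\alpha)$ is in bijection with $mP\cap\ZZ^k$. It is finite if and only if $\Gamma$ is strongly connected. In that case its cardinality is a polynomial in $m$ of degree $\dim P$, and $\dim P=k-1$ holds when $K=\Rec_\alpha$.
\end{theorem}

\begin{proof}
The lifts of $m\alpha$ are the classes $[mf_S+g\bmod1]_K$, where $g\colon M\to\RR$ is continuous and equal to an integer $n_i$ near each $K_i$. As $M$ is connected, two such classes are equal exactly when their vectors $n$ differ by a constant vector. So the lifts $\beta_n$ are parametrized by the vectors $n\in\ZZ^k$ with $n_k=0$.

The representative above is bounded below on arcs, so (N1) never holds. Consider an arc that starts near $K_i$, ends near $K_j$, and crosses $S$ exactly $c$ times. Its value is $mc+n_j-n_i$. In (N2), we may extract so that the two ends tend to fixed components. Hence there is a $\beta_n$-negative orbit if and only if $mw_{ij}+n_j-n_i<0$ holds for some $i,j$. Theorem~\ref{main-orbits}, applied to $m\alpha$, gives the bijection.

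If $\Gamma$ is strongly connected, then $P$ is bounded. Otherwise, no edge leaves some proper non-empty set $I$ of vertices. Then every positive integer multiple of the indicator vector of $I$, shifted so that $n_k=0$, lies in $mP$.

Assume $P$ bounded. A vertex of $P$ is determined by equalities $n_i-n_j=w_{ij}$ along a spanning tree, so it has integer coordinates. Ehrhart's theorem \cite{Ehr62} states that, for such a polytope, the number of integer points of $mP$ is a polynomial in $m$ of degree $\dim P$.

Finally let $K=\Rec_\alpha$. We claim that no cycle $i_1\to\cdots\to i_l\to i_1$ of distinct vertices, with $l\geq2$, has total weight zero. Such a cycle is made of orbits that miss $S$. The map $f_S$ vanishes on these orbits and on $K$, so we can lift all of them to $\wh M_{f_S}$ at height zero. The lift of each $K_i$ is a connected set of chain recurrent points. So any two of its points are joined by $\epsilon$-pseudo-orbits, for every $\epsilon$. Going around the cycle, we see that the orbit joining $K_{i_1}$ to $K_{i_2}$ lies in $\Rec_\alpha$. Its closure is connected and meets two components of $\Rec_\alpha$, which is absurd.

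So for a small $\eta>0$, the weights $w_{ij}-\eta$, with $i\neq j$, have no negative cycle. Let $n_i$ be the least weight of a path from $i$ to $k$, for these new weights. Then $n_k=0$ and $n_i-n_j\leq w_{ij}-\eta$ hold for $i\neq j$. Thus $P$ has non-empty interior in $\{n_k=0\}$.
\end{proof}

Theorem~\ref{main-count} is the case $K=\Rec_\alpha$.

\section{Necessity of the hypotheses}\label{sec-examples}

We first revisit the flow used in \cite[Section 6.3]{Mar25b} to show that $D_\varphi$ and $D_{\varphi,\alpha}$ do not detect existence.

\begin{example}
On $\TT^2$, take the vector field $\lambda\cdot(a,b)$, where the slope is irrational, $a<0$, and $\lambda\geq0$ is smooth and vanishes at exactly one point $p$. For $\alpha=dx$ we have $\Zer_\alpha=\Rec_\alpha=\{p\}$, and $\alpha$ has a unique lift $\beta$. It is shown there that $D_\varphi$ and $D_{\varphi,\alpha}$ reduce to $\{0\}$ when $\lambda$ vanishes fast enough, although $\PS_\varphi(\alpha)$ is empty.

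Both of our criteria see the obstruction. An orbit that is dense in both time directions satisfies (N2). The measure $\mu=\lambda^{-1}dx\,dy$ on $\TT^2\setminus\{p\}$ is invariant and coherent, as observed in \cite{Lat04}, and it satisfies $\alpha(A_\mu)=a<0$. So infinite measures cannot be left out of Theorem~\ref{main-homology}.
\end{example}

The next example shows that $K$ cannot be taken smaller in Theorem~\ref{main-orbits}.

\begin{example}\label{ex-small}
On $\TT^2$, take the flow of $\partial_y$ and $\alpha=dx$. Then $\Zer_\alpha=\TT^2$, so $\PS_\varphi(\alpha)$ is empty by Lemma~\ref{lem-avoid}. Let $K$ be any proper closed invariant subset. The class $\alpha$ is represented by a map $f$ that depends only on $x$ and vanishes near $K$. Since $df$ is zero on all arcs, $[f]_K$ has no negative orbit.
\end{example}

The last example shows that $\Rec_\alpha$ cannot be replaced by $\Zer_\alpha$ in the second item of Theorem~\ref{main-homology}. It also shows that, in (N2), one must allow orbits that only accumulate on $K$.

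\begin{example}
Take a flow on the sphere with a saddle $q$ and two homoclinic loops, which form an attracting figure eight. Put one source in each of the three complementary discs, and let all other orbits spiral from a source to the figure eight. For $\alpha=0$, the set $K=\Zer_0$ consists of the four fixed points.

Let $g$ be equal to $1$ near one source and to $0$ near the three other points, and set $\beta=[g\bmod1]_K$. The orbits that leave this source satisfy (N2), so $\beta$ is not the class of a partial cross-section. However, every spiraling orbit spends an infinite time in a fixed compact subset of the complement of $K$. As these orbits are wandering, every invariant Radon measure $\mu$ on that complement is carried by the two loops. Hence $\beta(A_\mu)=0$ holds for all $\mu$.
\end{example}

\appendix

\section{Partial cross-sections and submanifolds}\label{app-manifold}

In \cite{Mar25b}, $M$ is a manifold and partial cross-sections are required to be topological submanifolds. They then satisfy Definition~\ref{def-section}, by the proof of \cite[Lemma 1.2]{Mar25b}. The converse holds for the flow of a $C^1$ vector field, since a set as in Definition~\ref{def-section} is locally a graph over a transverse disc. It also holds on closed manifolds of dimension at most three, see \cite{CO75}.

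It fails in dimension four, by a phenomenon found by Chewning \cite{Che74}. Let $Y$ be the quotient of the $3$-sphere obtained by collapsing an arc whose complement is not simply connected \cite{FA48}. Then $Y$ is not a manifold, but $Y\times\RR$ is one \cite{AC62}. Consider the closed $4$-manifold $M=Y\times\RR/\ZZ$, with the flow that rotates the second factor. The class $\alpha$ of the second projection is positive on all periodic pseudo-orbits with small jumps.

Let $S$ be a non-empty partial cross-section. The projection $S\to Y$ is a local homeomorphism. Its image is open and closed, so it is onto, and $S$ is not a manifold. Thus no submanifold is a partial cross-section of this flow. For continuous flows in dimension at least four, existence statements such as \cite[Theorem A]{Mar25b} must therefore be read with Definition~\ref{def-section}.

\begin{thebibliography}{FKLZ04b}
\addcontentsline{toc}{section}{References}

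\bibitem[AC62]{AC62} J.~J. Andrews and M.~L. Curtis. $n$-space modulo an arc. \emph{Ann. of Math.} 75 (1962), 1--7.

\bibitem[Che74]{Che74} W.~C. Chewning. A dynamical system on $E^4$ neither isomorphic nor equivalent to a differential system. \emph{Bull. Amer. Math. Soc.} 80 (1974), 150--153.

\bibitem[CO75]{CO75} W.~C. Chewning and R.~S. Owen. Local sections of flows on manifolds. \emph{Proc. Amer. Math. Soc.} 49 (1975), 71--77.

\bibitem[Con78]{Con78} C.~Conley. \emph{Isolated invariant sets and the Morse index}. CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem[Ehr62]{Ehr62} E.~Ehrhart. Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions. \emph{C. R. Acad. Sci. Paris} 254 (1962), 616--618.

\bibitem[FA48]{FA48} R.~H. Fox and E.~Artin. Some wild cells and spheres in three-dimensional space. \emph{Ann. of Math.} 49 (1948), 979--990.

\bibitem[FKLZ04a]{FKLZa} M.~Farber, T.~Kappeler, J.~Latschev and E.~Zehnder. Lyapunov 1-forms for flows. \emph{Ergodic Theory Dynam. Systems} 24 (2004), 1451--1475.

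\bibitem[FKLZ04b]{FKLZb} M.~Farber, T.~Kappeler, J.~Latschev and E.~Zehnder. Smooth Lyapunov 1-forms. \emph{Enseign. Math.} 50 (2004); arXiv:math/0304137.

\bibitem[Fri82]{Fri82} D.~Fried. The geometry of cross sections to flows. \emph{Topology} 21 (1982), 353--371.

\bibitem[Ful65]{Ful65} F.~B. Fuller. On the surface of section and periodic trajectories. \emph{Amer. J. Math.} 87 (1965), 473--480.

\bibitem[Lat04]{Lat04} J.~Latschev. Relative structure cycles and the existence of smooth Lyapunov 1-forms for flows. arXiv:math/0402081, 2004.

\bibitem[LMT24]{LMT24} M.~P. Landry, Y.~N. Minsky and S.~J. Taylor. Transverse surfaces and pseudo-Anosov flows. Preprint, 2024.

\bibitem[Mar25a]{Mar25a} T.~Marty. Partial section I: $\alpha$-recurrence and equivariant Lyapunov maps. arXiv:2512.04994, 2025.

\bibitem[Mar25b]{Mar25b} T.~Marty. Partial section II: classification for general flows. arXiv:2512.05504, 2025.

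\bibitem[Mar26]{Mar26} T.~Marty. Partial section III: for Anosov flows. arXiv:2605.30956, 2026.

\bibitem[Mos89]{Mos89} L.~Mosher. Equivariant spectral decomposition for flows with a $\ZZ$-action. \emph{Ergodic Theory Dynam. Systems} 9 (1989), 329--378. Correction: 10 (1990), 787--791.

\bibitem[Sch57]{Sch57} S.~Schwartzman. Asymptotic cycles. \emph{Ann. of Math.} 66 (1957), 270--284.

\bibitem[Sul76]{Sul76} D.~Sullivan. Cycles for the dynamical study of foliated manifolds and complex manifolds. \emph{Invent. Math.} 36 (1976), 225--255.

\end{thebibliography}

\end{document}
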